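\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\ModR}{\hbox{{\rm Mod-}}R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{On the codomains of right almost split maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of \v Saroch's theorem that the codomains of right almost split maps over an arbitrary ring are precisely the finitely presented modules with local endomorphism ring. A diagonal argument replaces the cardinal counting of the original proof, and no structure theory of tree modules is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

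A right almost split map collects, in a single homomorphism $B\to C$, all maps to $C$ other than the split epimorphisms. Such maps are the right halves of almost split sequences, so their existence is one of the first issues in Auslander--Reiten theory. In the category of all modules over a ring, Auslander constructed one for each finitely presented $C$ with local endomorphism ring (see \cite{A,Au}). His question of which modules can end an almost split sequence dates from 1975 \cite{Aus75}, and Krause \cite{Kr} conjectured that they are all finitely presented. \v Saroch \cite[Theorem~4.4]{Sa} settled the matter by proving this for the codomain of every right almost split map.

\v Saroch's proof, of which \cite{Tr} gives an exposition, writes $C$ as a well-ordered direct limit of smaller modules and builds from them a tree module inside a large product. Its technical core is a description of direct sum decompositions of this module \cite[Lemma~3.4 and Proposition~3.5]{Sa}. A version of Hunter's counting argument for Ext groups \cite[Lemma~4.1]{Sa} then produces a map from the tree module to $C$ which does not lift to $B$. For the count to work, the height $\mu$ and the width $\lambda$ of the tree are chosen so that $\lambda=\lambda^{<\mu}<\lambda^\mu=2^\lambda$.

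We deduce the theorem from a compactness property of right almost split maps, Proposition~\ref{p:compact}, whose proof rests on two observations. First, to see that a map from a tree module onto $C$ does not split, it is enough to imitate it at one element by a map which lifts to $B$. This uses only the universal property of the tree module, so no decomposition is needed. Second, if the branches of the tree are sequences of elements of $B$ itself, then every homomorphism from the tree module to $B$ reproduces one of the branches. We can therefore write down the required map by diagonalization, without Ext groups or cardinal arithmetic.

The strategy of testing against a tree module is \v Saroch's, and so is the use of an endomorphism fixing a non-zero element, cf.\ the proof of \cite[Proposition~3.5(2)]{Sa}. Tree modules go back to Eklof and Shelah \cite{ES}. The presentation by generators and relations which we use is, up to indexing, that of Bazzoni and \v Saroch \cite[Definition~2.5]{BS}, who combine it with Hunter's argument in their work on covering classes.

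\smallskip

We set up notation in \S\ref{sec:prelim} and establish the compactness property in \S\ref{sec:lifts}. The main theorem is proved in \S\ref{sec:main}, where we also include a proof of Auslander's half. The supplementary \S\ref{sec:cat} carries the argument over to other additive categories.

\section{Preliminaries}
\label{sec:prelim}

As in \cite{Sa}, we allow $R$ to be any ring with enough idempotents; this includes all unital rings. We work in the category $\ModR$ of right $R$-modules $M$ satisfying $MR=M$. Each such module is a quotient of a direct sum of projective modules of the form $eR$, where $e\in R$ is an idempotent. The \emph{finitely presented} modules are the cokernels of maps between finite direct sums of this kind. Equivalently, they are the modules $M$ for which $\Hom_R(M,-)$ preserves direct limits. They are closed under direct summands.

A homomorphism $f:B\to C$ is \emph{right almost split} if the maps $M\to C$, $M\in\ModR$, which factor through $f$ are exactly those which are not split epimorphisms. In particular, $f$ itself is not a split epimorphism. The following is standard.

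\begin{lem}\label{l:local}
If $f:B\to C$ is right almost split, then $C\neq0$ and $\End_R(C)$ is local. Consequently, an endomorphism of $C$ which fixes a non-zero element is an automorphism.
\end{lem}

\begin{proof}
The right ideal $\{fv\mid v\in\Hom_R(C,B)\}$ of $\End_R(C)$ consists of precisely the elements with no right inverse. Hence it is proper and contains every proper right ideal. This proves the first assertion. If $u\in\End_R(C)$ fixes a non-zero element, then $1-u$ is not invertible, and so $u$ is.
\end{proof}

We identify a cardinal $\mu$ with the set of ordinals $\alpha<\mu$. The set of all sequences $\eta:\mu\to B$ is denoted by ${}^\mu B$, and $\eta\restriction\alpha$ is the restriction of $\eta$ to the ordinals strictly below $\alpha$. We write $F^{(T)}$ for the direct sum of copies of $F$ indexed by a set $T$, and $\nu_\eta:F\to F^{(T)}$, $\eta\in T$, for its canonical embeddings.

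\section{Construction of lifts}
\label{sec:lifts}

Given $f:B\to C$ and $p:F\to C$, we call $s\in\Hom_R(F,B)$ a \emph{lift} of $p$ if $fs=p$.

\begin{prop}\label{p:compact}
Let $f:B\to C$ be right almost split, let $p:F\to C$ be a homomorphism, and let $X\subseteq\Ker(p)$. If each finite subset of $X$ is annihilated by some lift of $p$, then $X$ is annihilated by some lift of $p$.
\end{prop}

\begin{proof}
We use induction on the cardinality $\mu$ of $X$, which we may assume to be infinite. Write $X=\{x_\alpha\mid\alpha<\mu\}$. For each $\gamma<\mu$, the inductive hypothesis gives a lift $s_\gamma$ of $p$ with $s_\gamma(x_\alpha)=0$ for all $\alpha<\gamma$.

\smallskip
\noindent\emph{The construction.} Put $T={}^\mu B$. Let $L$ be the quotient of $F^{(T)}$ by the submodule generated by all $\nu_\eta(x_\alpha)-\nu_\zeta(x_\alpha)$ with $\alpha<\mu$ and $\eta\restriction\alpha=\zeta\restriction\alpha$. Thus a homomorphism $h:L\to N$ is the same thing as a family of homomorphisms $(h_\eta:F\to N\mid\eta\in T)$ such that
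\begin{equation}\tag{$*$}
h_\eta(x_\alpha)=h_\zeta(x_\alpha)\quad\text{whenever}\quad\eta\restriction\alpha=\zeta\restriction\alpha.
\end{equation}
Call $\eta\in T$ \emph{realized} if there is a lift $s$ of $p$ with $s(x_\alpha)=\eta(\alpha)$ for all $\alpha<\mu$. Since $p$ vanishes on $X$, we can define $g:L\to C$ by
$$g_\eta=\begin{cases}0&\text{if $\eta$ is realized,}\\ p&\text{otherwise.}\end{cases}$$

\smallskip
\noindent\emph{Step 1: $g$ is not a split epimorphism.} Suppose that $g\sigma=1_C$, and pick $0\neq c\in C$. The element $\sigma(c)$ lies in the image of $F^{(S)}\to L$ for some finite $S\subseteq T$. As $\mu$ is a limit ordinal, there is a $\gamma<\mu$ such that the restrictions $\eta\restriction\gamma$, $\eta\in S$, are pairwise distinct. For $\zeta\in T$, put
$$k_\zeta=\begin{cases}s_\gamma&\text{if $\zeta\restriction\gamma=\eta\restriction\gamma$ for some $\eta\in S$ which is not realized,}\\ 0&\text{otherwise.}\end{cases}$$
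This family satisfies $(*)$. Indeed, for $\alpha<\gamma$ every $k_\zeta$ vanishes at $x_\alpha$, and for $\alpha\geq\gamma$ we use that $k_\zeta$ depends only on $\zeta\restriction\gamma$. So we get a map $k:L\to B$. By the choice of $\gamma$, we have $fk_\eta=g_\eta$ for all $\eta\in S$, whence $fk\sigma(c)=g\sigma(c)=c$. By Lemma~\ref{l:local}, $fk\sigma$ is an automorphism. Then $f$ is a split epimorphism, a contradiction.

\smallskip
\noindent\emph{Step 2: the diagonal argument.} By Step 1, $g=fh$ for some $h:L\to B$. Define $\eta\in T$ by recursion: once $\eta\restriction\alpha$ is known, extend it by zeros to a sequence $\zeta\in T$ and put $\eta(\alpha)=h_\zeta(x_\alpha)$. By $(*)$,
$$h_\eta(x_\alpha)=\eta(\alpha)\quad\text{for all }\alpha<\mu.$$
If $\eta$ were not realized, we would have $fh_\eta=g_\eta=p$, and $h_\eta$ would be a lift realizing $\eta$. Hence $\eta$ is realized, say by the lift $s$, and $fh_\eta=g_\eta=0$. Now $s-h_\eta$ is a lift of $p$ which vanishes on $X$.
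\end{proof}

\begin{rem}
The recursion in Step 2 finds the fixed point of the self-map $\eta\mapsto(h_\eta(x_\alpha))_{\alpha<\mu}$ of $T$. It is an elementary case of the contraction principle for ultrametric spaces, cf.\ \cite{PC}. Letting the branches of a tree predict the values of a homomorphism is also the idea behind Shelah's Black Box, for which see \cite{GT}.
\end{rem}

\section{The main theorem}
\label{sec:main}

\begin{thm}[Auslander, \v Saroch]\label{t:main}
Let $R$ be a ring with enough idempotents and $C\in\ModR$. A right almost split map $B\to C$ exists if and only if $C$ is finitely presented and $\End_R(C)$ is local.
\end{thm}

\begin{proof}[Proof of the only-if part]
Let $f:B\to C$ be right almost split. The ring $\End_R(C)$ is local by Lemma~\ref{l:local}. Take an epimorphism $p:F\to C$, where $F$ is a direct sum of modules of the form $eR$. A lift of $p$ vanishing on $\Ker(p)$ would induce a section of $f$, so there is none. By Proposition~\ref{p:compact}, there is a finitely generated submodule $K\subseteq\Ker(p)$ on which no lift vanishes. In other words, the induced map $q:F/K\to C$ does not factor through $f$. Therefore $q\sigma=1_C$ for some $\sigma:C\to F/K$.

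Pick $0\neq c\in C$. Write $F=F_0\oplus F_1$, where $F_0$ is a finite subsum containing $K$ and a representative of $\sigma(c)$. Let $\pi$ be the idempotent endomorphism of $F/K=(F_0/K)\oplus F_1$ projecting onto the first summand. Then $q\pi\sigma$ fixes $c$, so it is an automorphism by Lemma~\ref{l:local}. Thus $C$ is isomorphic to a direct summand of the finitely presented module $F_0/K$.
\end{proof}

The converse is Auslander's existence theorem. The proof below is a form of his duality argument from \cite{A}, and we claim no novelty for it.

\begin{proof}[Proof of the if part]
Let $J$ be the maximal ideal of $\End_R(C)$, and choose an exact sequence $P_1\overset{d}\to P_0\overset{p}\to C\to0$ in which $P_0,P_1$ are finite direct sums of modules of the form $eR$. Write $G^+=\Hom_{\mathbb Z}(G,\mathbb Q/\mathbb Z)$. Since $p$ is onto, $p\notin Jp$. So there is a $\chi\in\Hom_R(P_0,C)^+$ with $\chi(Jp)=0$ and $\chi(p)\neq0$. For $g:M\to C$, define $\chi_g\in\Hom_R(P_0,M)^+$ by $\chi_g(w)=\chi(gw)$.

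If $g$ is not a split epimorphism, then for every $v:C\to M$ we have $gv\in J$, and so $\chi_g(vp)=0$. If $g$ has a section $v$, then $\chi_g(vp)=\chi(p)\neq0$. The maps $vp$ form the kernel of $\Hom_R(d,M)$. As $\mathbb Q/\mathbb Z$ is injective, it follows that $g$ is not a split epimorphism if and only if $\chi_g$ lies in the image of
$$\Hom_R(d,M)^+:\Hom_R(P_1,M)^+\longrightarrow\Hom_R(P_0,M)^+.$$

The natural isomorphisms
$$\Hom_R(eR,M)^+\cong(M\otimes_RRe)^+\cong\Hom_R(M,(Re)^+R)$$
show that $\Hom_R(P_i,-)^+\cong\Hom_R(-,I_i)$ for some modules $I_0,I_1$. By the Yoneda lemma, the natural transformations $g\mapsto\chi_g$ and $\Hom_R(d,-)^+$ are induced by maps $a:C\to I_0$ and $b:I_1\to I_0$. Hence $g$ is not a split epimorphism if and only if $ag$ factors through $b$, that is, if and only if $g$ factors through the projection $C\times_{I_0}I_1\to C$ from the pullback of $a$ and $b$. This projection is therefore right almost split.
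\end{proof}

\section{Other additive categories}
\label{sec:cat}

An additive category is \emph{finitely accessible} if it has direct limits and a set of finitely presented objects of which every object is a direct limit. In \cite[Remark~5]{Sa}, the only-if part of Theorem~\ref{t:main} is extended to these categories. Our argument covers them as well, together with all Grothendieck categories. We use Iwamura's lemma \cite[Lemma~1.6]{AR}: a directed poset of infinite cardinality $\mu$ is the union of a chain $(I_\alpha\mid\alpha<\mu)$ of directed subposets of smaller cardinality.

\begin{thm}\label{t:cat}
Let $f:B\to C$ be right almost split in a finitely accessible additive category or in a Grothendieck category. Then $\Hom(C,-)$ preserves direct limits.
\end{thm}

\begin{proof}
As in Lemma~\ref{l:local}, $C\neq0$ and $\End(C)$ is local. So $u\in\End(C)$ is invertible whenever $uc=c$ for a non-zero morphism $c:P\to C$. Moreover:
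\begin{itemize}
\item[$(\dagger)$] For each $\sigma:C\to\varinjlim L_i$, there is a non-zero $c:P\to C$ such that $\sigma c$ factors through some $L_i\to\varinjlim L_i$.
\end{itemize}
In the finitely accessible case, take any non-zero $c$ with $P$ finitely presented. In the Grothendieck case, exactness of direct limits makes $C$ the direct limit of the pullbacks of the $L_i$ along $\sigma$, and one of these maps non-trivially to $C$.

We claim that a morphism $t:M=\varinjlim M_i\to C$ factors through $f$ provided that all the composites $M_i\to C$ do. By Iwamura's lemma and induction on the cardinality of the index set, we may assume that the system is $(M_\alpha\mid\alpha<\mu)$ for an infinite cardinal $\mu$. Put $F=\bigoplus_{\alpha<\mu}M_\alpha$, and let $p$ be the composite $F\to M\to C$. The kernels $K_\alpha$ of the split epimorphisms $\bigoplus_{\beta\leq\alpha}M_\beta\to M_\alpha$ form a chain of direct summands of $F$ annihilated by $p$. Since $F/K_\gamma\cong\bigoplus_{\beta\geq\gamma}M_\beta$, the map $p$ has a lift $s_\gamma$ vanishing on $K_\gamma$. To factor $t$, we need one lift vanishing on all the $K_\alpha$.

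Put $T=\prod_{\alpha<\mu}\Hom(K_\alpha,B)$. For $S\subseteq T$, call a family $(h_\eta:F\to N\mid\eta\in S)$ \emph{coherent} if $h_\eta$ and $h_\zeta$ agree on $K_\alpha$ whenever $\eta\restriction\alpha=\zeta\restriction\alpha$. For finite $S\neq\emptyset$, coherent families correspond naturally to morphisms $L_S\to N$ from an object $L_S$. Indeed, $L_S=F$ if $S$ is a singleton. If $\eta\notin S$, let $\zeta\in S$ share with $\eta$ an initial segment of the greatest length $\delta$. Adding $h_\eta$ to a coherent family on $S$ keeps it coherent exactly when $h_\eta$ agrees with $h_\zeta$ on the summand $K_\delta$, so we can take $L_{S\cup\{\eta\}}=L_S\oplus F/K_\delta$. It follows that morphisms from $L=\varinjlim L_S$ correspond to coherent families on $T$.

Call $\eta\in T$ realized if some lift of $p$ restricts to $\eta(\alpha)$ on each $K_\alpha$, and define $g:L\to C$ as in Proposition~\ref{p:compact}. If $g\sigma=1_C$, then $(\dagger)$ gives $c\neq0$ and a finite $S$ such that $\sigma c$ factors through $L_S$. The formula in Step 1 defines $k:L\to B$ with $fk\sigma c=c$, so $f$ splits, which is absurd. Thus $g=fh$ for some $h$, and the recursion of Step 2 yields $\eta\in T$ with $\eta(\alpha)=h_\eta\restriction K_\alpha$ for all $\alpha$. As there, $\eta$ is realized by a lift $s$, and $s-h_\eta$ is a lift vanishing on all the $K_\alpha$. This proves the claim.

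Taking $t=1_C$, we see that whenever $C=\varinjlim C_i$, some $C_i\to C$ is a split epimorphism. In the finitely accessible case, we finish by choosing the $C_i$ finitely presented. In the Grothendieck case, applying this to the pullbacks above shows that each $C\to\varinjlim L_i$ factors through some $L_i$. If $C\to L_i$ becomes zero in the limit, then $C$ is the direct limit of the kernels of the maps $C\to L_j$, $j\geq i$, so one of these kernels is all of $C$. Hence $\varinjlim\Hom(C,L_i)\to\Hom(C,\varinjlim L_i)$ is bijective.
\end{proof}

\end{document}
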